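\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\def\part#1{\smallbreak\noindent{\bf #1.}\par\nobreak}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem*{cancel}{Cancellation Lemma}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tangent $2$-plane fields on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $2$-plane bundles embed in the tangent bundle of a closed smooth manifold, in every dimension $n\ge3$ and with no orientability assumption on the manifold or the bundle. This finishes a problem studied by Hirzebruch, Hopf, Thomas, Atiyah and others, and characterizes the closed manifolds that carry a metric of signature $(2,n-2)$ or, for $n\ge4$, a foliation by surfaces. Framed links are used to cancel the last obstruction when this is possible. In the remaining cases it is evaluated by index theory, and in dimensions $4j+1$ the answer involves an eta invariant.
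\end{abstract}

\maketitle
\parskip 3pt

Let $M$ be a closed connected smooth manifold of dimension $n\ge3$, and let $E$ be a real vector bundle of rank $2$ over $M$. Say that $E$ {\it embeds} if it is isomorphic to a subbundle of $TM$. The {\it plane field problem} is to decide when this happens. Some $E$ embeds exactly when $M$ has a pseudo-Riemannian metric of signature $(2,n-2)$ \cite[\S40]{Steenrod}, and for $n\ge4$ the bundles that embed are exactly the tangent bundles of $2$-dimensional foliations of $M$ \cite{Thurston}. Neither interpretation gives any reason for $E$ or $M$ to be orientable, and we solve the problem without these assumptions.

A class $a\in H^1(M;\Z_2)$ determines a line bundle $\lambda_a$ and a local system $\Z^a$ of infinite cyclic groups. Put
$$
w=w_1(M),\qquad u=w_1(E),\qquad v=u+w,\qquad q=u^2+uv+v^2 .
$$
The bundle $E$ is determined by $u$ and its Euler class $e\in H^2(M;\Z^u)$, and every pair $(u,e)$ occurs. A bar denotes reduction mod $2$, so that $\bar e=w_2(E)$, and $\langle\ \rangle$ denotes evaluation on the fundamental class in $H_n(M;\Z^w)$.

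When $q=0$ the bundle $\lambda_u\oplus\lambda_v\oplus\lambda_w$ has a spin structure. Choose one, and let $\cH$ be its spinor bundle, a flat quaternionic line bundle. For $n\equiv1\pmod4$ define
$$
\kappa(M,\cH)\ =\ \sum_j\dim_{\HH}H^{2j}(M;\cH)\ +\ \eta\ \ \in\ \R/2\Z,
$$
where $\eta$ is the eta invariant of the odd signature operator with coefficients in $\cH$, described in Section~\ref{sec:one}.

\begin{theorem1}
Let $n$ be odd. If $n\equiv3\pmod4$, or if $q\neq0$, then $E$ embeds if and only if $w_{n-1}(TM-E)=0$. If $n\equiv1\pmod4$ and $q=0$, then $E$ embeds if and only if $w_{n-1}(TM-E)=0$ and $\kappa(M,\cH)=0$.
\end{theorem1}

For orientable $E$ the eta invariant vanishes. One then recovers the real Kervaire semicharacteristic, which is the obstruction found by Atiyah \cite{Atiyah} on oriented manifolds, and its twisted version due to Atiyah and Dupont \cite{AD}. For non-orientable $E$ the eta invariant cannot be omitted, as Example~\ref{ex:eta} shows.

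\begin{theorem2}
Let $n=2m\ge6$. If $E$ embeds, then there is a class $y\in H^{n-2}(M;\Z^v)$ with
\begin{equation}\tag{{\bf y}}
\bar y=w_{n-2}(TM-E)\qquad\text{and}\qquad\langle ey\rangle=\chi(M).
\end{equation}
The converse holds unless $w=mu$ and $u^2$ is the reduction of a class $k\in H^2(M;\Z^u)$. In that case fix any such $k$. Then $E$ embeds if and only if some $y$ satisfies both {\rm({\bf y})} and
\begin{equation}\tag{{\bf k}}
\Big\langle L(M)\,\frac{\exp(e+k)}{\cosh e}\Big\rangle+\chi(M)+\langle ky\rangle\ \equiv\ 0\pmod4,
\end{equation}
where $L(M)$ is the Hirzebruch class.
\end{theorem2}

The first term in ({\bf k}) is evaluated using an isomorphism $\Z^{mu}\cong\Z^w$, and either of the two may be used. If $M$ and $E$ are oriented and $k=0$, this term is the signature of $M$ when $m$ is even, and the signature of a submanifold dual to $e$ when $m$ is odd.

Dimension four lies outside the range of our main argument, but there the classification of bundles due to Dold and Whitney \cite{DW} gives the answer directly. We include it for completeness. The case of oriented $M$ and $E$ is the theorem of Hirzebruch and Hopf \cite{HH}.

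\begin{theorem3}
Let $n=4$. If $M$ is non-orientable, then $E$ embeds if and only if some $y\in H^2(M;\Z^v)$ satisfies {\rm({\bf y})}. If $M$ is oriented, of signature $\sigma$, then $E$ embeds if and only if some $y$ satisfies {\rm({\bf y})} and $\langle e^2+y^2\rangle=3\sigma$.
\end{theorem3}

In higher dimensions the problem was taken up by Thomas for oriented bundles \cite{Thomas67,Thomas69}, and the singularities of such fields were studied further in \cite{Atiyah,AD,Frank,CS}. For trivial $E$ over non-orientable manifolds see \cite{AD,Koschorke,Pollina}. Koschorke \cite{Koschorke} defined a complete obstruction for arbitrary $E$ and $n\ge5$, lying in a one-dimensional normal bordism group, and Mello \cite{Mello} described the Postnikov obstructions for non-orientable bundles. The cases of Theorems 1 and 2 in which the last obstruction is absorbed by its indeterminacy overlap with these works. What is new here, to our knowledge, is the evaluation of that obstruction in all the cases where it is not absorbed. Our method for this is a quaternionic and twisted form of Atiyah's use of right Clifford multiplication by a plane field \cite{Atiyah}.

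\setcounter{section}{-1}
\section{Preliminaries}\label{sec:zero}

Each theorem is proved in the section bearing its number. Here we assume $n\ge5$, reduce the problem to one obstruction of order two, and give a criterion for cancelling it.

\part{Almost embeddings}

Let $V_{n,2}$ be the Stiefel manifold of orthonormal $2$-frames in $\R^n$. Projection to the first vector gives a fibration $S^{n-2}\to V_{n,2}\to S^{n-1}$. Its homotopy sequence shows that the first nonzero homotopy group is $\pi_{n-2}(V_{n,2})$, which is $\Z$ for $n$ even and $\Z_2$ for $n$ odd. It also shows that the kernel of
$$
\deg:\pi_{n-1}(V_{n,2})\longrightarrow\pi_{n-1}(S^{n-1})=\Z
$$
is $\{0,\eps\}$, where $\eps\ne0$ is the essential map of $S^{n-1}$ into the fiber. For $n$ odd, $\deg=0$.

An embedding of $E$ defined off finitely many points has an {\it index} in $\pi_{n-1}(V_{n,2})$ at each of them. We call it an {\it almost embedding} if there is only one such point and its index is $0$ or $\eps$. This does not depend on local trivializations, since $\eps$ is the only element of order two. A point of index $0$ can be removed. Two points with indices in $\{0,\eps\}$ can be merged inside a ball, and then their indices add. We write $F$ for the complement of $E$ in $TM$ where it is defined, so that $w_1(F)=v$.

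\begin{lemma}\label{lem:primary}
For $n$ odd, an almost embedding exists if and only if $w_{n-1}(TM-E)=0$. For $n$ even, a class $y\in H^{n-2}(M;\Z^v)$ is the Euler class of $F$ for some almost embedding if and only if it satisfies {\rm({\bf y})}.
\end{lemma}

\begin{proof}
The punctured manifold $M^\circ$ is homotopy equivalent to an $(n-1)$-complex, so $E$ embeds over $M^\circ$ when the primary obstruction vanishes. Adding to both bundles a bundle $E^\perp$ with $E\oplus E^\perp$ trivial identifies this obstruction with a Stiefel--Whitney obstruction class. It is $w_{n-1}(TM-E)$ for $n$ odd, and the Bockstein of $w_{n-2}(TM-E)$ in $H^{n-1}(M;\Z^v)$ for $n$ even \cite[\S38]{Steenrod}. This proves the first statement.

Let $n$ be even. The obstruction vanishes if $w_{n-2}(TM-E)$ lifts to $\Z^v$, and the Euler class $y$ of $F$ is such a lift. We may alter the embedding over $M^\circ$ by any difference class $d\in H^{n-2}(M;\Z^v)$. This changes $y$ by $2d$, because the complementary bundle over the fiber $S^{n-2}\subset V_{n,2}$ is $TS^{n-2}$. Hence every lift occurs.

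Finally take a generic section of $E$ that equals the first basis vector near the puncture, and add to it a generic section of $F$ that vanishes there. The resulting vector field has $\langle ey\rangle$ zeros on $M^\circ$, counted with sign. By the Poincar\'e--Hopf theorem the index at the puncture has degree $\chi(M)-\langle ey\rangle$.
\end{proof}

\part{Framed links}

Let $\pi:P\to M$ be the projective bundle of $E$, a closed manifold of dimension $n+1$. Let $\gamma$ be its tautological line bundle and $x=w_1(\gamma)$, so that $x^2=ux+\bar e$. We omit pullbacks from the notation.

The passage from $E$ to links in $P$ is that of \cite{HaefligerHirsch,Koschorke}. The cancellation by a punctured surface is the one used by Kirby, Melvin and Teichner for framed links in odd $4$-manifolds \cite[Claim 1.1]{KMT}; see also \cite{JungRot} and \cite[\S9]{Koschorke}.

\begin{cancel}
Suppose that $E$ has an almost embedding, and that there is a map of a closed connected surface $\Sigma$ to $P$ for which $w_1(\Sigma)=u+nx$ and the class
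$$
\theta\ =\ u^2+(n-1)\,wx+n\,vx+\tbinom n2\,x^2
$$
is nonzero on $\Sigma$. Then $E$ embeds.
\end{cancel}

\begin{proof}
Let $V=\Hom(\gamma,TM)$, a bundle of rank $n$ over $P$. Unit sections of $V$ are the same as fiberwise odd maps $S(E)\to S(TM)$. The inclusion of $V_{n,2}$ in the space of odd maps $S^1\to S^{n-1}$ is a map of fibrations over $S^{n-1}$. On fibers it is the suspension map from $S^{n-2}$ to the space of paths joining two antipodal points of $S^{n-1}$, which is $(2n-5)$-connected. Since $2n-5\ge n$, it is enough to find a nowhere zero section of $V$.

The zero set of a generic section of $V$ is a link in $P$ that is {\it framed by $V$}, meaning that its normal bundle is identified with $V$. Suppose this link bounds a surface framed by $V$ in $P\times[0,1]$. By the Pontryagin--Thom construction, the sections $0$ and $\infty$ of the fiberwise compactification of $V$ are then homotopic. The map from $S(V)$ to the bundle of paths from $0$ to $\infty$ is $(2n-3)$-connected on fibers, so $S(V)$ has a section. Thus it suffices to find such a surface.

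We may assume that the almost embedding has index $\eps$, and that its first vector is constant on the boundary of a ball $D$ about the singular point. The associated section of $V$ then extends without zeros over $D\times\{\text{first axis}\}\subset\pi^{-1}(D)$. Cutting $\pi^{-1}(D)$ along this disk leaves an $(n+1)$-ball, on whose boundary the section is the essential map $S^n\to S^{n-1}$. So the zero set can be taken to be a small unknot $U$, with the framing that does not extend over a small spanning disk.

By general position $\Sigma$ embeds in $P\times(0,1)$. Let $\nu$ be its normal bundle and $s=w_1(\Sigma)$. Since $TP=TM\oplus\lambda_u$ and $w_2(\Sigma)=s^2$, we have
$$
\begin{aligned}
w_1(\nu)&=v+s, & w_2(\nu)&=w_2(M)+wu+sv,\\
w_1(V)&=w+nx,\qquad & w_2(V)&=w_2(M)+(n-1)wx+\tbinom n2x^2 .
\end{aligned}
$$
The hypothesis $s=u+nx$ gives $w_1(\nu)=w_1(V)$ and $w_2(\nu)+w_2(V)=\theta$ on $\Sigma$. So $\nu$ and $V$ are isomorphic off a small disk in $\Sigma$, by an isomorphism that does not extend over the disk. Remove the disk and move the new boundary circle to $U\times0$. The result is a surface framed by $V$ and bounded by $U$.
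\end{proof}

\part{A connected sum}

Let $N=S^2\times S^{n-2}$, with generators $\alpha\in H^2(N)$ and $\beta\in H^{n-2}(N)$ such that $\langle\alpha\beta\rangle=1$. Put $M'=M\#N$. Let $E'$ be the plane bundle over $M'$ with first Stiefel--Whitney class $u$ and with Euler class $e$ for $n$ odd, and $e+\alpha$ for $n$ even.

\begin{lemma}\label{lem:sum}
There is an element $\delta_n\in\{0,\eps\}$, depending only on $n$, such that each almost embedding of $E$ of index $i$ gives an almost embedding of $E'$ of index $i+\delta_n$. For $n$ even the Euler class of the complement changes from $y$ to $y+2\beta$.
\end{lemma}

\begin{proof}
Form the sum in a chart in which the embedding is a constant $2$-frame. This frame extends over $N-\operatorname{int}D^n$ with one singular point, because the relative cohomology in degree $n-1$ vanishes. For $n$ even we have $w_{n-2}(TN-E')=0$, so as in Lemma~\ref{lem:primary} the extension can be chosen to have complementary Euler class $2\beta$. Fix one such extension, to be used for all $M$, and let $\delta_n$ be its index.

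It remains to check that $\deg\delta_n=0$ for $n$ even. Take $M$ to be the torus $T^n$ with a constant frame. Then the degree is $\chi(T^n\#N)-\langle2\alpha\beta\rangle=0$.
\end{proof}

\part{Twisted operators}

A spin structure on an oriented Euclidean bundle $G$ of rank $3$ gives a right quaternionic line bundle $\cH$. Unit vectors of $G$ act on $\cH$ as $\HH$-linear orthogonal complex structures, and orthogonal vectors anticommute. Call an operator {\it twisted by $a$} if it is defined up to a sign determined by a local orientation of $\lambda_a$. Twists add under composition, and an operator twisted by $0$ can be defined globally. A summand $\lambda_a$ of $G$ gives a complex structure $I_a$ on $\cH$ that is twisted by $a$.

In Clifford algebras we take $f^2=-|f|^2$, and write $l(\cdot)$ and $r(\cdot)$ for left and right multiplication. The volume element $\omega_B$ of a Euclidean bundle $B$ of rank $b$ is twisted by $w_1(B)$ and has square $(-1)^{b(b+1)/2}$. It commutes with vectors of $B$ if $b$ is odd, and anticommutes with them if $b$ is even.

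For an $\HH$-linear self-adjoint elliptic operator $A$, the nullity $h(A)$ and the eta invariant $\eta(A)$ will be computed with {\it quaternionic} multiplicities.

\section{Manifolds of odd dimension}\label{sec:one}

The condition $w_{n-1}(TM-E)=0$ is necessary, since a complement of $E$ has rank $n-2$. For $n=3$ it says that $E\oplus\lambda_v$ and $TM$ have the same $w_1$ and $w_2$, and these classify bundles of rank $3$ over a $3$-complex. So assume $n\ge5$. By Lemma~\ref{lem:primary} the condition is equivalent to the existence of an almost embedding.

\begin{claim}\label{cl:odd}
If $E$ has an almost embedding and $q+\frac{n-1}2\,\bar e\ne0$, then $E$ embeds.
\end{claim}

\begin{proof}
Choose a map to $M$ of a closed connected surface $\Sigma$ on which this class is nonzero, and put $s=w_1(\Sigma)$. Adding a crosscap to $\Sigma$, mapped to a point, changes the value of $(s+u)s$ and ensures that $s\ne u$. After adding one or two crosscaps we therefore have $s\ne u$ and $(s+u)s=\bar e$ on $\Sigma$.

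Now $H^2(\Sigma;\Z^u)=\Z_2$, so $E$ pulls back to $\lambda_{s+u}\oplus\lambda_s$. The first summand defines a lift $\Sigma\to P$ with $x=s+u$. On a surface $sa=a^2$ for every class $a$ of degree one. Hence $vx=v^2+uv$ and $ux=0$, which gives $\theta=q+\frac{n-1}2\bar e$. The cancellation lemma applies.
\end{proof}

Two cases of Theorem 1 remain.

\part{The case $n\equiv1\pmod4$ and $q=0$}

The oriented bundle $G=\lambda_u\oplus\lambda_v\oplus\lambda_w$ has $w_2(G)=q$. Its spinor bundle $\cH$ is flat and carries anticommuting twisted complex structures $I_u$ and $I_w$. Identify differential forms with sections of $\Cl(TM)$, and let $D=d+d^*$ with coefficients in $\cH$. The odd signature operator is
$$
A\ =\ \big(l(\omega_{TM})\otimes I_w\big)\,D\qquad\text{on}\quad\Cl^{\rm ev}(TM)\otimes_\R\cH .
$$
The first factor is an untwisted symmetric involution commuting with $D$. So $A$ is globally defined, $\HH$-linear and self-adjoint, and $A^2=D^2$. By Hodge theory $\kappa(M,\cH)=h(A)+\eta(A)$.

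\begin{claim}\label{cl:kappa}
If $E$ embeds, then $\kappa(M,\cH)=0$ in $\R/2\Z$.
\end{claim}

\begin{proof}
The operator $T=r(\omega_E)\otimes I_u$ is an untwisted symmetric involution, and it anticommutes with the symbol of $A$. Hence
$$
A_t\ =\ A-\tfrac t2\,(A+TAT),\qquad0\le t\le1,
$$
is a family of $\HH$-linear self-adjoint operators with the same symbol, and $A_1$ anticommutes with $T$. It follows that $\eta(A_1)=0$. The two eigenspaces of $T$ on $\ker A_1$ are the kernel and cokernel of an elliptic differential operator. Its index is zero because $n$ is odd \cite{AS}, and so $h(A_1)$ is even.

The function $h(A_t)+\eta(A_t)\in\R/2\Z$ is smooth in $t$. Its derivative is the integral of a density that is computed locally from the family $A_t$, and that changes sign when $A_t$ is replaced by $-A_t$ (see \cite[III]{APS} and \cite[\S1.13]{Gilkey}). Over a ball, however, $1\otimes I_u$ is defined and conjugates $A_t$ to $-A_t$ for all $t$. So the density vanishes and the function is constant.
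\end{proof}

\begin{claim}\label{cl:change}
$\kappa(M,\cH)$ is independent of the metric, and $\kappa(M',\cH)=\kappa(M,\cH)+1$.
\end{claim}

\begin{proof}
The summand $N$ adds one quaternionic dimension to $H^2$, and nothing in other even degrees. We must compare the eta invariants.

On the orientation double cover $\widehat M$, the operator $I_w$ splits $\cH$ into a flat complex line bundle $C$ and its conjugate. On the summand $C$, the lift of $A$ is, up to sign, the usual odd signature operator with coefficients in $C$. Let $\eta_C$ be its eta invariant, with complex multiplicities. Right multiplication by $j\in\HH$ shows that the conjugate summand has the same spectrum. Also $I_w$ commutes with the lift of $A$ and exchanges invariant and anti-invariant sections. Thus $\eta(A)=\pm\frac12\eta_C$.

The signature theorem \cite[II, Theorem 2.2]{APS} states that
$$
\operatorname{sign}_C(X)=\int_XL-\eta_C(\partial X)
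$$
for a compact oriented even-dimensional $X$ with a flat Hermitian line bundle $C$ and a product metric near the boundary. Apply it to the cobordism from $\widehat M$ to $\widehat{M'}$ obtained from $\widehat M\times[0,1]$ by boundary sum with two copies of $S^2\times D^{n-1}$. The integral is zero because $n+1\equiv2\pmod4$. The signature is zero because the middle homology comes from $\widehat M\times0$. So the eta invariants of $M$ and $M'$ agree, for any metrics on them.
\end{proof}

By these two claims $T^n\#N$ has $\kappa=1$, and so has no $2$-frame. Hence $\delta_n=\eps$. Now suppose that $E$ has an almost embedding of index $i$ and that $\kappa(M,\cH)=0$. Then $\kappa(M',\cH)=1$, so $E'$ does not embed. Lemma~\ref{lem:sum} gives $i+\eps\ne0$. Thus $i=0$ and $E$ embeds.

\part{The case $n\equiv3\pmod4$ and $q=\bar e$}

We show that every almost embedding has index zero. The oriented bundle $G=(E\otimes\lambda_v)\oplus\lambda_u$ has $w_2(G)=\bar e+q=0$. Choose a spin structure on it, with spinor bundle $\cH$.

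More generally, let $Y$ be any compact $n$-manifold with an orthogonal splitting $TY=E\oplus F$ and such a bundle $\cH$. Let $\rho$ be the parity involution of $\Cl(F)$. Since $F$ has rank $1$ mod $4$, the operator $\tau=\rho\, l(\omega_F)$ is an odd symmetric involution, twisted by $v$, that anticommutes with $l(f)$ for $f\in F$. A vector $a\in E$ acts on $\cH$ by an operator $J_a$, also twisted by $v$. Therefore
$$
c(f)=l(f)\otimes1,\qquad c(a)=\tau\otimes J_a
$$
make $\Cl(F)\otimes_\R\cH$ an $\HH$-linear Clifford module over $Y$, graded by $\rho$.

Choose a metric and connections that are products near $\partial Y$. Let $B$ be the boundary operator of the resulting Dirac operator, and put $\xi=\frac12(h(B)+\eta(B))$. By \cite[I, Theorem 3.10]{APS}, the quaternionic index of the associated boundary problem is a local integral minus $\xi$. The local term vanishes in odd dimensions, so
\begin{equation}\tag{{\bf b}}
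\xi(\partial Y)\in\Z .
\end{equation}
Applied to cylinders, ({\bf b}) shows that the contribution in $\R/\Z$ of a boundary component is unchanged by a homotopy of the data near it. In particular a small sphere about a singular point of index $i$ contributes a number $\xi_i\in\R/\Z$ that depends only on $i$, and $\xi_0=0$.

To compute $\xi_\eps$, take $S^{n-2}\times S^1\times[0,1]$, with last two coordinates $(\phi,t)$ and with $E$ and $\cH$ trivial. Embed $E$ near $t=0$ by the frame $(\partial_\phi,\partial_t)$, and near $t=1$ by this frame rotated through the angle $\phi$. The two frames agree on $S^{n-2}\times\{\phi=0\}$, so their primary difference in $H^{n-2}(S^{n-2}\times S^1;\Z_2)$ is zero. Hence the embedding extends with a single singular point.

At each end $F=TS^{n-2}$. Trivialize $\cH$ there so that $\partial_\phi$ and $\partial_t$ act by constant quaternions, and use the product connection. Sections of $\cH$ become periodic in $\phi$ at $t=0$ and antiperiodic at $t=1$, since a full rotation lifts to $-1$. In both cases
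$$
B=\pm c(\partial_t)\big(d+d^*+c(\partial_\phi)\,\partial_\phi\big),\qquad B^2=\Delta-\partial_\phi^2,
$$
where $d$ and $\Delta$ act on forms on $S^{n-2}$, and $B$ acts on those of even degree. The operator $1\otimes J_{\partial_\phi}$ anticommutes with $B$, so $\eta(B)=0$. The only harmonic forms of even degree on $S^{n-2}$ are the constants, so $h(B)=1$ at $t=0$ and $h(B)=0$ at $t=1$. By ({\bf b}) the singular point contributes $\frac12$. So its index is $\eps$, and $\xi_\eps=\frac12$.

Finally apply ({\bf b}) to $M$ with a ball about the singular point removed. It gives $\xi_i=0$, and so $i=0$. This completes the proof of Theorem 1.\qed

\begin{example}\label{ex:eta}
Let $M=S^1\times(\C P^2\#\C P^2)$. Here $w_4(M)=0$ and the real semicharacteristic is zero, so the trivial plane bundle embeds. Now let $E=\R\oplus\lambda_u$, where $\lambda_u$ is the M\"obius bundle of the circle. Again $w_4(TM-E)=0$ and $q=0$. The bundle $\cH$ has holonomy $\pm i$ and no cohomology. By separation of variables, $\eta$ is the product of the signature of $\C P^2\#\C P^2$ and the eta invariant $\pm\frac12$ of the circle with holonomy $i$. So $\kappa=1$, and the eta invariant alone prevents $E$ from embedding.
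\end{example}

\begin{example}
For $n\equiv1\pmod4$, $n\ge5$, let $M=(\R P^3\times S^{n-3})\#(S^2\times S^{n-2})$. Its even Betti numbers add up to $3$, so no orientable plane bundle embeds. On the other hand the generator $u\in H^1(M;\Z_2)$ has $u^2\ne0$ and $u^{n-1}=0$, and the Stiefel--Whitney classes of $M$ vanish. So $\R\oplus\lambda_u$ embeds. Thus $M$ is an orientable manifold that is foliated by surfaces, but has no orientable foliation of dimension two.
\end{example}

\section{Manifolds of even dimension}\label{sec:two}

Let $n=2m\ge6$. By Lemma~\ref{lem:primary}, condition ({\bf y}) is necessary and provides an almost embedding. The surfaces in the cancellation lemma must now have $w_1(\Sigma)=u$, and
$$
\theta\ =\ (w+mu)\,x+m\,\bar e+u^2 .
$$

If $w\ne mu$, choose a circle in $M$ on which $w+mu$ is nonzero, and let $\Sigma$ be its preimage in $P$. This torus or Klein bottle has $w_1(\Sigma)=u$. Since $x$ is nonzero on the fiber, $\theta$ is nonzero on $\Sigma$.

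Suppose next that $w=mu$, but that $u^2$ does not lift to $\Z^u$. By the universal coefficient theorem $u^2$ is nonzero on some torsion class in $H_2(M;\Z^u)$. Represent this class by a connected surface $\Sigma\to M$ with $w_1(\Sigma)=u$. The Euler number of $E$ over $\Sigma$ is zero because the class is torsion, so $E$ has a nowhere zero section there. This gives a lift $\Sigma\to P$ with $x=0$ and $\bar e=0$, and so $\theta=u^2\ne0$.

In both situations $E$ embeds. From now on let $w=mu$ and $\bar k=u^2$, and write $\sigma(e,k)$ for the first term in ({\bf k}).

\begin{claim}\label{cl:even}
If $TM=E\oplus F$ and $F$ has Euler class $y$, then for both signs
$$
\sigma(e,k)\pm\langle(e+k)y\rangle\ \equiv\ 0\pmod4 .
$$
\end{claim}

\begin{proof}
Let $K$ be the plane bundle with invariants $(u,k)$. Then $G=\lambda_u\oplus K$ is oriented and $w_2(G)=\bar k+u^2=0$. Let $\cH$ be a spinor bundle for $G$ and put $I=I_u$. On $\Cl(TM)\otimes_\R\cH$ consider
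$$
\Gamma=l(\omega_{TM})\otimes I^m,\qquad T_1=r(\omega_E)\otimes I,\qquad T_2=r(\omega_F)\otimes I^{m-1}.
$$
These are commuting involutions, and all three are untwisted because $w=mu$. Left multiplication by tangent vectors anticommutes with $\Gamma$ and commutes with $T_1$ and $T_2$. So each joint eigenbundle $W$ of $T_1$ and $T_2$ is an $\HH$-linear Clifford module graded by $\Gamma$. The complex index of its Dirac operator is therefore even.

Both this index and the numbers in the claim are multiplied by two on passing to a double cover. To compute the index we may thus assume $u=0$, so that $E$, $F$ and $K$ are oriented. The eigenbundles of $I$ split $\cH$ as $K^{1/2}\oplus K^{-1/2}$. This splits $W$ into two summands, which have the same index because right multiplication by $j$ exchanges them.

Write $S(\cdot)=S^+(\cdot)\oplus S^-(\cdot)$ for locally defined complex spinor bundles. We have $\Cl(TM)\otimes\C=S(TM)\otimes S(E)^*\otimes S(F)^*$, with $r(\omega_E)$ and $r(\omega_F)$ acting on the last two factors. For a suitable eigenvalue of $T_1$, one summand of $W$ is therefore
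$$
S(TM)\otimes E^{1/2}\otimes K^{1/2}\otimes S^\pm(F),
$$
and either sign is obtained by choosing the eigenvalue of $T_2$. The index theorem \cite{AS} gives
$$
\operatorname{ind}W\ =\ \pm2\,\big\langle\hat A(M)\,\ch S^\pm(F)\,\exp\tfrac{e+k}2\big\rangle .
$$
In degrees at most $n$ we have $\ch S^+(F)-\ch S^-(F)=\pm y$. If $x_1,\dots,x_m$ are the formal roots of $TM$, then
$$
\hat A(M)\,\ch S(F)\ =\ \frac{\hat A(M)\,\ch S(TM)}{2\cosh(e/2)}\ =\ \frac{2^m}{2\cosh(e/2)}\prod_j\frac{x_j/2}{\tanh(x_j/2)} .
$$
In degree $2m$, multiplying by $2^m$ has the same effect as doubling $e$, $k$ and the $x_j$. Hence
$$
\operatorname{ind}W=\pm\tfrac12\big(\sigma(e,k)\pm\langle(e+k)y\rangle\big),
$$
and the claim follows.
\end{proof}

Since $\langle ey\rangle=\chi(M)$, the claim shows that ({\bf k}) holds for the class $y$ of any embedding.

Conversely, suppose that $y$ satisfies ({\bf y}) and ({\bf k}), and take an almost embedding with this $y$, of index $i$. Replacing $(M,e,y,k)$ by $(M',e+\alpha,y+2\beta,k)$ raises $\chi$ by $2$. It leaves $\sigma(e,k)$ and $\langle ky\rangle$ unchanged, because $N$ is stably parallelizable, $\alpha^2=0$, and $\alpha$ and $\beta$ annihilate the classes of positive degree coming from $M$. So ({\bf k}) fails for the almost embedding of $E'$ given by Lemma~\ref{lem:sum}, and hence $i+\delta_n\neq0$.

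This argument applies in particular to the constant frame on $T^n$ with $k=0$, where it shows that $\delta_n=\eps$. Thus $i=0$ in general, and Theorem 2 is proved.\qed

\section{Proof of Theorem 3}\label{sec:three}

Let $F$ be the plane bundle with invariants $(v,y)$. Condition ({\bf y}) says that $E\oplus F$ and $TM$ have the same $w_2$ and the same Euler number, and they have the same $w_1$ by the choice of $v$. If $M$ is oriented, their Pontryagin numbers are $\langle e^2+y^2\rangle$ and $3\sigma$. So it suffices to show that these invariants determine a bundle of rank $4$ over $M$.

Since $\pi_1SO(4)=\Z_2$ and $\pi_2SO(4)=0$, two such bundles with the same $w_1$ and $w_2$ are isomorphic off a ball, compatibly with any identification of their determinants. The obstruction to extending the isomorphism lies in $\pi_3SO(4)=\Z\oplus\Z$. Let $(a,b)$ denote the class of the map that sends a unit quaternion $p$ to $z\mapsto p^azp^b$. Up to overall signs it changes the Euler number by $a+b$, and in the oriented case it changes the Pontryagin number by $2(a-b)$. This proves the oriented case, as in \cite{DW}.

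If $M$ is non-orientable, the obstruction is a class in $H^4(M;\pi_3SO(4))$, with local coefficients. By duality this group is the quotient of $\pi_3SO(4)$ by the action of an orientation reversing loop, which conjugates by a reflection and reverses the orientation of $S^3$. Conjugation by $z\mapsto\bar z$ sends $(a,b)$ to $(-b,-a)$, so the loop sends it to $(b,a)$. The quotient is $\Z$, detected by $a+b$. Hence the obstruction vanishes when the Euler numbers agree.\qed

\begin{example}
An oriented $4$-manifold with an orientable plane field has even Euler characteristic, since then $\bar e\,\bar y=\bar e\,(w_2+\bar e)=0$ by the Wu formula. This fails for general plane fields.

Let $R$ be the quotient of $S^2\times S^2$ by the product of the antipodal maps, and let $u$ generate $H^1(R;\Z_2)$. The two factors give a splitting of $TR$ whose Euler classes $a,b\in H^2(R;\Z^u)$ satisfy $a^2=b^2=0$, $\langle ab\rangle=2$ and $\bar a=\bar b=u^2$. Thus $w_2(R)=u^2$, and $a-b=2g$ for a class $g$ with $\langle g^2\rangle=-1$.

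Now $M=R\,\#\,\C P^2$ has $\chi=3$ and $\sigma=1$. If $h$ is the hyperplane class, then $e=2h+g$ and $y=h-g$ satisfy
$$
\bar e+\bar y=w_2(M)+u^2,\qquad\langle ey\rangle=3,\qquad\langle e^2+y^2\rangle=3 .
$$
So $M$ carries a metric of signature $(2,2)$ and a foliation by surfaces.
\end{example}

\begin{thebibliography}{99}

\bibitem{Atiyah} M. F. Atiyah, {\it Vector fields on manifolds}, Arbeitsgemeinschaft f\"ur Forschung des Landes Nordrhein-Westfalen, Heft 200, Westdeutscher Verlag, Cologne, 1970.

\bibitem{AD} M. F. Atiyah and J. L. Dupont, {\it Vector fields with finite singularities}, Acta Math. {\bf128} (1972), 1--40.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, {\it Spectral asymmetry and Riemannian geometry I, II, III}, Math. Proc. Cambridge Philos. Soc. {\bf77} (1975), 43--69; {\bf78} (1975), 405--432; {\bf79} (1976), 71--99.

\bibitem{AS} M. F. Atiyah and I. M. Singer, {\it The index of elliptic operators III}, Ann. of Math. {\bf87} (1968), 546--604.

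\bibitem{CS} M. C. Crabb and B. Steer, {\it Vector-bundle monomorphisms with finite singularities}, Proc. London Math. Soc. {\bf30} (1975), 1--39.

\bibitem{DW} A. Dold and H. Whitney, {\it Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. {\bf69} (1959), 667--677.

\bibitem{Frank} D. Frank, {\it On the index of a tangent $2$-field}, Topology {\bf11} (1972), 245--252.

\bibitem{Gilkey} P. B. Gilkey, {\it Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{HaefligerHirsch} A. Haefliger and M. W. Hirsch, {\it Immersions in the stable range}, Ann. of Math. {\bf75} (1962), 231--241.

\bibitem{HH} F. Hirzebruch and H. Hopf, {\it Felder von Fl\"achenelementen in $4$-dimensionalen Mannigfaltigkeiten}, Math. Ann. {\bf136} (1958), 156--172.

\bibitem{JungRot} M. Jung and T. O. Rot, {\it A geometric computation of cohomotopy groups in co-degree one}, arXiv:2307.03805.

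\bibitem{KMT} R. Kirby, P. Melvin and P. Teichner, {\it Cohomotopy sets of $4$-manifolds}, Geom. Topol. Monogr. {\bf18} (2012), 161--190.

\bibitem{Koschorke} U. Koschorke, {\it Vector fields and other vector bundle morphisms: a singularity approach}, Lecture Notes in Math. {\bf847}, Springer, 1981.

\bibitem{Mello} M. H. P. L. Mello, {\it Two-plane sub-bundles of nonorientable real vector-bundles}, Manuscripta Math. {\bf57} (1987).

\bibitem{Pollina} B. J. Pollina, {\it Tangent $2$-fields on even-dimensional nonorientable manifolds}, Trans. Amer. Math. Soc. {\bf271} (1982), 215--224.

\bibitem{Steenrod} N. Steenrod, {\it The topology of fibre bundles}, Princeton Univ. Press, 1951.

\bibitem{Thomas67} E. Thomas, {\it Fields of tangent $2$-planes on even-dimensional manifolds}, Ann. of Math. {\bf86} (1967), 349--361.

\bibitem{Thomas69} E. Thomas, {\it Vector fields on manifolds}, Bull. Amer. Math. Soc. {\bf75} (1969), 643--683.

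\bibitem{Thurston} W. Thurston, {\it The theory of foliations of codimension greater than one}, Comment. Math. Helv. {\bf49} (1974), 214--231.

\end{thebibliography}

\end{document}
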